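\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\nc{\newcommand}
\nc{\BC}{\mathbb{C}} \nc{\BZ}{\mathbb{Z}} \nc{\BN}{\mathbb{N}} \nc{\BF}{\mathbb{F}}
\nc{\CA}{\mathcal{A}} \nc{\CalD}{\mathcal{D}} \nc{\CZ}{\mathcal{Z}}
\nc{\CP}{\mathcal{P}} \nc{\CT}{\mathcal{T}}
\nc{\fg}{\mathfrak{g}} \nc{\fp}{\mathfrak{p}} \nc{\fU}{\mathfrak{U}} \nc{\ssl}{\mathfrak{sl}}
\nc{\bE}{\mathbf{E}} \nc{\bF}{\mathbf{F}} \nc{\bK}{\mathbf{K}} \nc{\bH}{\mathbf{H}}
\nc{\bpsi}{\boldsymbol{\psi}}
\nc{\sD}{\mathsf{D}} \nc{\sd}{\mathsf{d}} \nc{\sy}{\mathsf{y}}
\nc{\se}{\mathsf{e}} \nc{\sfp}{\mathsf{p}} \nc{\sL}{\mathsf{L}} \nc{\sR}{\mathsf{R}}
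\nc{\ve}{\varepsilon}
\nc{\ad}{\operatorname{ad}} \nc{\End}{\operatorname{End}}
\nc{\Res}{\operatorname{Res}} \nc{\Frac}{\operatorname{Frac}}

\begin{document}

\title[Quantum loop algebras at roots of unity]
{The De Concini--Kac--Procesi property for quantum loop algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-dimensional modules over the De Concini--Kac form of the quantum loop algebra
of a simple Lie algebra at a root of unity of odd order $\ell$. We prove that the dimension of
such a module is divisible by $\ell^{\sd}$, where $2\sd$ is the dimension of the symplectic leaf
through its central character. We also prove that this character is always carried by a module
of dimension exactly $\ell^{\sd}$. The divisibility holds for all shifted quantum affine algebras
as well. The proof attaches to each of these leaves a divisor with dominant coweights as
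coefficients, and describes the generic point of the leaf by the poles and residues that enter
the Lax matrices of Frassek, Pestun and Tsymbaliuk.
\end{abstract}
\maketitle
\tableofcontents


\section{Introduction}

\subsection{Summary}
\

Let $\fg$ be a complex simple Lie algebra and let $\ve$ be a primitive root of unity of odd order
$\ell\geq 3$, with $3\nmid\ell$ in type $G_2$. At $q=\ve$, the De Concini--Kac form of $U_q(\fg)$
has a large central subalgebra, which carries a Poisson bracket~\cite{dk}.De Concini, Kac and Procesi~\cite{dkp} conjectured that the dimension of a simple module is
divisible by $\ell^{\sd}$, where $2\sd$ is the dimension of the symplectic leaf through its
central character. This is the quantum form of the Kac--Weisfeiler conjecture, proved by
Premet~\cite{p}. Its companion asks whether the value $\ell^{\sd}$ is attained.

Both questions make sense for the quantum loop algebra $U_q(L\fg)$. Beck and Kac~\cite{bk}
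described its center at $q=\ve$ in terms of a Poisson proalgebraic group, and showed that the
central characters of finite-dimensional simple modules correspond to rational loops.
This tells which characters occur, but not how large the modules are. In contrast to the finite
type, the algebra is not a finite module over its center, and infinitely many simple modules may
share a central character.

In this paper, we answer both questions for every $\fg$. We work with the shifted quantum affine
algebras $U_\mu$ of~\cite{ft}, where $\mu$ is any coweight, so that $U_0=U_q(L\fg)$.
Let $U_{\mu,\ve}$ be the specialization at $q=\ve$. Let $Z_0$ be the Poisson subalgebra of its
center generated by the $\ell$-th powers of the Drinfeld generators $E_{i,r},F_{i,r},k_i^{\pm1}$
and by the $h_{i,\ell n}$. For a character $\chi$ of $Z_0$, let $2\sd(\chi)$ be the rank of the
skew-symmetric form $\chi(\{\cdot,\cdot\})$ on $Z_0$, that is, the dimension of the leaf
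through $\chi$. We write $\Lambda^+$ for the set of dominant coweights and $\rho$ for the
half-sum of the positive roots.

\begin{Thm}\label{main}
Let $V\ne 0$ be a finite-dimensional $U_{\mu,\ve}$-module on which $Z_0$ acts by a character $\chi$.

\noindent
(a) The leaf through $\chi$ determines a $\Lambda^+$-valued divisor $D=\sum_x\lambda_x[x]$
on $\BC^\times$, and $\sd(\chi)=\rho(\lambda-\mu)$, where $\lambda=\sum_x\lambda_x$.

\noindent
(b) The dimension of $V$ is divisible by $\ell^{\sd(\chi)}$.

\noindent
(c) If $\mu=0$, then $\chi$ is the central character of a simple module of dimension exactly
$\ell^{\sd(\chi)}$.
\end{Thm}

The idea comes from the work of Frassek, Pestun and Tsymbaliuk~\cite{fpt}, which concerns type $A$
and generic $q$. They attach a Lax matrix $T_D(z)$ to each $\Lambda^+$-valued divisor $D$.
Its triangular Gauss factors are sums over simple poles, and the poles and residues quantize
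Darboux coordinates on a leaf. They also use the family of all the underlying homomorphisms
$\Psi_D$ to test identities in the algebra. At a root of unity, we apply this in three ways:
\begin{enumerate}
\item[(I)]
we compute the Poisson bracket on $Z_0$ by testing it on the homomorphisms $\Psi_D$;
\item[(II)]
we show that, at the generic point of the leaf through $\chi$, the central currents are forced to
have the same form as the Gauss factors of some $T_D(z)$, with $\sd(\chi)$ distinct simple poles;
\item[(III)]
we show that each pole gives a $\BZ/\ell\BZ$-grading of the module, together with an invertible
operator of degree one whose $\ell$-th power is the residue.
\end{enumerate}
Parts (a) and (b) follow from these steps. The modules of part (c) are obtained by specializing
$\Psi_D$ and moving along the leaf.

Let us comment on earlier work. In finite type, the conjecture of~\cite{dkp} is treated in type
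$A$ in~\cite{c}, and in general, under restrictions on $\ell$, in~\cite{k,s}.
Theorem~\ref{main} does not use these results. For loop algebras of type $A$, cyclic modules go
back to the chiral Potts model~\cite{bs,djmm}, and Tarasov~\cite{t} described the simple modules
attached to monodromy matrices in general position. We know of no earlier proof of (b) or (c) for
arbitrary central characters. The homomorphisms $\Psi_D$ are due to~\cite{gklo,ft}, and poles and
residues as coordinates on spaces of monopoles go back to~\cite{ah,fkmm}. Moving modules along
leaves is the quantum coadjoint action of~\cite{dk,dkp}, see also~\cite{bk,bg}. Decompositions
into generalized eigenspaces similar to (III) are used for Coulomb branches in characteristic $p$
in~\cite{w}.

We do not classify the simple modules with a given central character. For $\mu\ne0$, we prove the
analogue of (c) only on a dense open subset of the closure of each leaf.

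\subsection{Outline of the paper}
\

$\bullet$
In Section~\ref{sec center}, we recall the algebras $U_\mu$ and the homomorphisms $\Psi_D$.
We compute $\ell$-th powers of currents in Lemma~\ref{wheel}, and obtain the Poisson relations
in $Z_0$ in Proposition~\ref{poisson}.

$\bullet$
In Section~\ref{sec dimension}, we transport a module to the generic point of its leaf and
describe that point in Proposition~\ref{structure}. Theorem~\ref{main}(a,b) is deduced in
Section~\ref{ssec proof ab}.

$\bullet$
In Section~\ref{sec small}, we construct modules of minimal dimension and prove
Theorem~\ref{main}(c).


\section{The central subalgebra}\label{sec center}

\subsection{Shifted quantum affine algebras at a root of unity}
\

Let $\{\alpha_i\}_{i\in I}$ be the simple roots, with the short roots of square length $2$. Set
$\beta_{ij}=(\alpha_i,\alpha_j)$, $d_i=\beta_{ii}/2$, $c_{ij}=\beta_{ij}/d_i$, $q_i=q^{d_i}$ and
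$\ve_i=\ve^{d_i}$. Note that $\ve_i^2$ is a primitive $\ell$-th root of unity.
Let $\CA=\BC[[q-\ve]]$ and $\BF=\Frac\CA$. We use the uniformizer
$\hbar=q^{\ell^2}-q^{-\ell^2}$ of $\CA$, and we write $[x,y]_c=xy-cyx$.

Fix a coweight $\mu$ and set $\mu_i=\alpha_i(\mu)$. The $\BF$-algebra $U_\mu$ is generated by
$E_{i,r},F_{i,r},k_i^{\pm1},h_{i,n}$, where $i\in I$, $r\in\BZ$, $n\in\BZ\setminus\{0\}$.
Define the series $\psi^\pm_i(z)=\sum_n\psi^\pm_{i,n}z^{-n}$ by
\begin{equation*}
  \psi^+_i(z)=k_i\exp\Big(\sum_{n>0}h_{i,n}z^{-n}\Big),\qquad
  \psi^-_i(z)=z^{-\mu_i}k_i^{-1}\exp\Big(-\sum_{n>0}h_{i,-n}z^{n}\Big).
\end{equation*}
The defining relations say that all the $k_i,h_{i,n}$ commute, and that
\begin{equation}\label{U1}
  k_iE_{j,r}=q^{\beta_{ij}}E_{j,r}k_i,\qquad
  [h_{i,n},E_{j,r}]=\frac{q^{n\beta_{ij}}-q^{-n\beta_{ij}}}{n}\,E_{j,r+n},
\end{equation}
\begin{equation}\label{U2}
  [E_{i,r+1},E_{j,s}]_{q^{\beta_{ij}}}+[E_{j,s+1},E_{i,r}]_{q^{\beta_{ij}}}=0,
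\end{equation}
\begin{equation}\label{U3}
  [E_{i,r},F_{j,s}]=\delta_{ij}(q_i-q_i^{-1})\big(\psi^+_{i,r+s}-\psi^-_{i,r+s}\big).
\end{equation}
They also include Drinfeld's Serre relations, by which $E_{i,r}$ and $E_{j,s}$ satisfy the usual
$q$-Serre relations for $i\ne j$. Finally, they include the images of all these relations under
the anti-involution
\begin{equation}\label{anti}
  E_{i,r}\leftrightarrow F_{i,r},\qquad k_i\mapsto k_i,\qquad h_{i,n}\mapsto h_{i,n}.
\end{equation}

Let $\fU\subset U_\mu$ be the $\CA$-subalgebra generated by the above generators, and set
$U_{\mu,\ve}=\fU/\hbar\fU$. For $\mu=0$, this is the De Concini--Kac form of $U_q(L\fg)$ at $q=\ve$.

\begin{Rem}
In~\cite{ft}, the factor $k_i^{-1}$ in $\psi_i^-(z)$ is replaced by a new invertible generator
$k_i'$ such that $k_ik'_i$ is central. We denote that algebra by $U'_\mu$. Everything in this
section applies to $U'_\mu$ as well.
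\end{Rem}

If $c$ is central in $U_{\mu,\ve}$ and $\tilde c\in\fU$ is a lift of $c$, then
$\hbar^{-1}\ad\tilde c$ induces a derivation $\partial_c$ of $U_{\mu,\ve}$. The formula
$\{c,c'\}=\partial_c(c')$ defines a Poisson bracket on the center, which does not depend on the
lifts~\cite{dk}. For example, $xy=q^nyx$ implies $\{x^\ell,y^\ell\}=\frac n2x^\ell y^\ell$
whenever these powers are central. The anti-involution~\eqref{anti} changes the sign of the bracket.

For a Laurent polynomial or a series $g(z)$, define $Ng$ by
$(Ng)(z^\ell)=\prod_{k=0}^{\ell-1}g(\ve^kz)$. In $U_{\mu,\ve}$, set
\begin{equation*}
  \bE_{i,r}=E_{i,r}^\ell,\quad \bF_{i,r}=F_{i,r}^\ell,\quad \bK_i=k_i^\ell,\quad
  \bH_{i,n}=\ell\, h_{i,\ell n},\quad \bpsi^\pm_i=N\psi^\pm_i.
\end{equation*}
The series $\bpsi_i^\pm(z)=\sum_n\bpsi^\pm_{i,n}z^{-n}$ are given by the same formulas as
$\psi^\pm_i(z)$, with $\bK_i,\bH_{i,n}$ in place of $k_i,h_{i,n}$.

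\subsection{Powers of currents}
\

For a Laurent polynomial $f(z_1,\ldots,z_t)$, define $E_i[f]$ by linearity from
$E_i[z_1^{r_1}\cdots z_t^{r_t}]=E_{i,r_1}\cdots E_{i,r_t}$. We define $F_i[f]$ and, for $t=1$,
$\bE_i[f]$ likewise. Let $\se_n$ and $\sfp_n$ be the elementary symmetric polynomials and the
power sums. By~\eqref{U1},
\begin{equation}\label{ad h}
  [h_{j,n},E_i[f]]=\frac{q^{n\beta_{ij}}-q^{-n\beta_{ij}}}{n}\,E_i[\sfp_nf].
\end{equation}

\begin{Lem}\label{wheel}
Let $f$ be a symmetric Laurent polynomial in $\ell$ variables, and define $f^\circ$ by
$f^\circ(z^\ell)=f(z,\ve z,\ldots,\ve^{\ell-1}z)$. Then $E_i[f]=\bE_i[f^\circ]$ in $U_{\mu,\ve}$.
In particular, $\bE_{i,r}$ commutes with all the $h_{j,n}$, and
\begin{equation}\label{norm}
  E_i[g]^\ell=\bE_i[Ng]\qquad\text{for every Laurent polynomial } g(z).
\end{equation}
\end{Lem}

\begin{proof}
By~\eqref{U2}, $E_{i,r+1}E_{i,r}=q_i^2E_{i,r}E_{i,r+1}$. Hence, for $0<n<\ell$,
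\begin{equation*}
  E_i[\se_n\se_\ell^r]=\binom{\ell}{n}_{\ve_i^2}E_{i,r}^{\ell-n}E_{i,r+1}^{n}=0,
\end{equation*}
where the coefficient is a Gaussian binomial. By~\eqref{ad h}, these equalities remain true after
multiplying the argument by any polynomial in $\sfp_1,\ldots,\sfp_{\ell-1}$, that is, by any
polynomial in $\se_1,\ldots,\se_{\ell-1}$. So $E_i[\cdot]$ vanishes on the ideal
$(\se_1,\ldots,\se_{\ell-1})$, which is the kernel of $f\mapsto f^\circ$. Since
$E_i[\se_\ell^r]=\bE_{i,r}$ and $\se_\ell^\circ=z$, the first claim follows.

Taking $f=\prod_k g(z_k)$ gives~\eqref{norm}. Now apply~\eqref{ad h} to $f=\se_\ell^r$.
If $\ell\nmid n$, then $\sfp_n^\circ=0$. If $\ell\mid n$, then the scalar factor vanishes at $q=\ve$.
\end{proof}

\subsection{The homomorphisms $\Psi_D$}\label{ssec psi}
\

Let $S=\bigsqcup_{i\in I}S_i$ be a finite set such that all the numbers
$\lambda_i=\mu_i+\sum_j c_{ji}|S_j|$ are nonnegative. Choose polynomials
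$p_i(z)=\gamma_i\prod_{s=1}^{\lambda_i}(1-x_{i,s}/z)$ with $\gamma_i\in\CA^\times$ and
$x_{i,s}\in\BC^\times$. Their zeros form the divisor $D=\sum_{i,s}\omega_i^\vee[x_{i,s}]$.

Let $\CalD$ be the $\CA$-algebra of difference operators generated by $w_a^{\pm1/2}$,
$\sD_a^{\pm1}$ and $(w_a-q^nw_b)^{-1}$, where $a\ne b$ are in $S$ and $n\in\BZ$. The only
nontrivial commutation relations are $\sD_aw_a^{1/2}=q_iw_a^{1/2}\sD_a$ for $a\in S_i$.
Fix an orientation of the Dynkin diagram. For $i\ne j$ and $a\in S_i$, set
\begin{equation*}
\begin{split}
  & G_{ij}(z)=\prod_{b\in S_j}\Big(w_b^{c_{ji}/2}\prod_{t=1}^{-c_{ji}}\big(1-q_j^{c_{ji}+2t}w_b/z\big)\Big),\\
  & X_a=p_i(w_a)\prod_{b\in S_i}w_b\prod_{b\in S_i\setminus a}(1-w_b/w_a)^{-1}
        \prod_{j\to i}G_{ij}(w_a)\cdot\sD_a^{-1},\\
  & \bar X_a=-q_i^{-1}\prod_{b\in S_i\setminus a}(1-w_b/w_a)^{-1}
        \prod_{j\leftarrow i}G_{ij}(q_i^2w_a)\cdot\sD_a.
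\end{split}
\end{equation*}
The next result is~\cite[Theorem 7.1]{ft}, composed with the automorphism that multiplies
$E_{i,r}$ and $\psi_i^\pm(z)$ by $\gamma_i$. In type $A$, these formulas give the Gauss factors
of the Lax matrices of~\cite{fpt}.

\begin{Thm}[\cite{ft}]\label{gklo}
There is a homomorphism $\Psi_D\colon U'_\mu\to\CalD\otimes_\CA\BF$ such that
\begin{equation*}
  E_{i,r}\mapsto\sum_{a\in S_i}w_a^rX_a,\qquad
  F_{i,r}\mapsto\sum_{a\in S_i}(q_i^2w_a)^r\bar X_a,
\end{equation*}
and $\psi_i^\pm(z)$ is mapped to the expansion in $z^{\mp1}$ of
\begin{equation*}
  p_i(z)\prod_{b\in S_i}\frac{w_b}{(1-w_b/z)(1-q_i^2w_b/z)}\prod_{j\ne i}G_{ij}(z).
\end{equation*}
\end{Thm}

The image of $k_ik_i'$ is a constant $\kappa_i\in\CA^\times$, which is proportional to $\gamma_i^2$.
If all $\kappa_i=1$, then $\Psi_D$ defines a homomorphism $\fU\to\CalD$.

Let us reduce modulo $\hbar$. Set $W_a^{1/2}=w_a^{\ell/2}$. The elements $W_a^{\pm1/2}$,
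$\sD_a^{\pm\ell}$ and $(W_a-W_b)^{-1}$ generate a central Poisson subalgebra
$\CZ\subset\CalD/\hbar\CalD$. It contains $\sy_a=X_a^\ell$ and $\bar\sy_a=\bar X_a^\ell$.
Set $P_i=Np_i \bmod\hbar$. For $a\in S_i$, the element $\sy_a$ equals
$P_i(W_a)\sD_a^{-\ell}$ times an invertible function of the $W_b^{1/2}$. We claim that
\begin{equation}\label{image EF}
  \Psi_D(\bE_{i,r})=\sum_{a\in S_i}\sy_aW_a^r,\qquad
  \Psi_D(\bF_{i,r})=\sum_{a\in S_i}\bar\sy_aW_a^r.
\end{equation}
Indeed, by Lemma~\ref{wheel}, the image of $\bE_{i,r}$ commutes with the image of $h_{i,1}$,
and hence with $\sum_{a\in S_i}w_a$. So it involves only those monomials in the $\sD_a$ whose
exponents are all divisible by $\ell$. The same argument applies to $\bF_{i,r}$.
Finally, $\Psi_D(\bpsi^\pm_i(z))$ are the two expansions of
\begin{equation}\label{image psi}
  P_i(z)\prod_{j\in I}\prod_{a\in S_j}\Big(W_a^{-1/2}(1-W_a/z)\Big)^{-c_{ji}}.
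\end{equation}

\subsection{A separation lemma in rank one}
\

In this subsection, we fix $i\in I$, omit it from the notation, and set $v=q_i$. The elements
$E_r,F_r,\psi^\pm_n$ satisfy the relations of a shifted algebra of type $\ssl_2$ with parameter $v$.

Let $\CP$ be the polynomial ring over $\CA$ in indeterminates $\psi^+_n\ (n\geq0)$ and
$\psi^-_n\ (n\leq\mu_i)$. Let $\Sigma_t$ be the ring of symmetric Laurent polynomials in $t$
variables over $\CA$. A \emph{symbol} is an element of
$\bigoplus_{0\leq s,t<\ell}\Sigma_s\otimes\CP\otimes\Sigma_t$. Its \emph{value}, in any
$\CA$-algebra with elements satisfying the rank one relations, is given by
$f\otimes\varphi\otimes g\mapsto F[f]\,\varphi\,E[g]$.

\begin{Lem}\label{separation}
(a) A word in $E_r,F_r,\psi^\pm_n$ with fewer than $\ell$ letters $E$ and fewer than $\ell$
letters $F$ is the value of a symbol, which can be chosen independently of the algebra.

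\noindent
(b) If the values of a symbol under all the homomorphisms $\Psi_D$ for $\ssl_2$ lie in
$\hbar^n\CalD$, then the symbol is divisible by $\hbar^n$.
\end{Lem}

\begin{proof}
(a) By~\eqref{U1} and~\eqref{U3}, the word is a sum of terms $F[f]\varphi E[g]$, where $f$ and $g$
have fewer than $\ell$ variables but need not be symmetric. The Demazure--Lusztig operators
\begin{equation*}
  T_k g=v^2g-(z_k-v^2z_{k+1})\frac{g-s_kg}{z_k-z_{k+1}}
\end{equation*}
define an action of the Hecke algebra of the symmetric group, and~\eqref{U2} gives
$E[T_kg]=v^2E[g]$. For $t<\ell$ variables, the symmetrizing idempotent of this Hecke algebra is
defined over $\CA$. It does not change $E[g]$, and it makes $g$ symmetric. The factor $F[f]$ is
treated by~\eqref{anti}.

(b) As $\CalD$ is torsion-free, it suffices to treat $n=1$. Suppose that the symbol is nonzero
modulo $\hbar$, and pick a nonzero component with indices $(s,t)$ and $s+t$ maximal. Take $S$
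large, with disjoint subsets $A,B$ of sizes $s,t$. Consider the coefficient of
$\prod_{a\in A}\sD_a\prod_{b\in B}\sD_b^{-1}$ in the value of the symbol modulo $\hbar$.
Only the chosen component contributes, and the contribution is a product of two factors.

The first factor is the corresponding coefficient of $\Psi_D(F_0^sE_0^t)$. It is nonzero.
Indeed, the sum of the products of the $X_b\ (b\in B)$ taken in all orders is a nonzero function
times $\prod_{b\in B}\sD_b^{-1}$ times
\begin{equation*}
  \sum_{\sigma\in\mathfrak{S}_t}\ \prod_{k<l}
  \frac{v^2w_{\sigma(k)}-w_{\sigma(l)}}{w_{\sigma(k)}-w_{\sigma(l)}}=
  \prod_{k=1}^t\frac{v^{2k}-1}{v^2-1}.
\end{equation*}
This does not vanish at $q=\ve$, since $t<\ell$. The same applies to the $\bar X_a\ (a\in A)$.

The second factor is the chosen component evaluated at $(v^2w_a)_{a\in A}$, at $(w_b)_{b\in B}$,
and at the modes of $\Psi_D(\psi^\pm(z))$ with $w_a$ replaced by $v^2w_a$ for $a\in A$.
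Only finitely many modes occur. For large $S$, they depend triangularly on disjoint sets of
leading and trailing coefficients of $p(z)$. So for fixed generic $w_a$ they fill a dense set as
$p$ varies. Hence the second factor is nonzero for some $p$, a contradiction.
\end{proof}

\subsection{Poisson relations}
\

\begin{Prop}\label{poisson}
The elements $\bE_{i,r},\bF_{i,r},\bK_i,\bH_{i,n}$ are central in $U_{\mu,\ve}$.
The $\bK_i,\bH_{i,n}$ Poisson commute with each other, and
\begin{equation}\label{P1}
  \{\bK_i,\bE_{j,r}\}=\tfrac12\beta_{ij}\bK_i\bE_{j,r},\qquad
  \{\bH_{i,n},\bE_{j,r}\}=\beta_{ij}\bE_{j,r+n},
\end{equation}
\begin{equation}\label{P2}
  \{\bE_{i,r+1},\bE_{j,s}\}-\{\bE_{i,r},\bE_{j,s+1}\}=
  \tfrac12\beta_{ij}\big(\bE_{i,r+1}\bE_{j,s}+\bE_{i,r}\bE_{j,s+1}\big),
\end{equation}
\begin{equation}\label{P3}
  \{\bE_{i,r},\bF_{j,s}\}=\delta_{ij}d_i\big(\bpsi^+_{i,r+s}-\bpsi^-_{i,r+s}\big).
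\end{equation}
The relations~(\ref{P1},~\ref{P2}) hold for $\bF$ in place of $\bE$ with the opposite sign.
\end{Prop}

\begin{proof}
By~\eqref{anti}, the statements on $\bF$ follow from those on $\bE$.

\emph{Centrality.} For $\bK_i$ and $\bH_{i,n}$, this is clear from~\eqref{U1}.
The element $\bE_{i,r}$ commutes with $k_j$ and, by Lemma~\ref{wheel}, with $h_{j,n}$.
Hence it commutes with each $E_{i,s}$, which is obtained from $E_{i,r}$ by applying
$\ad h_{i,\pm1}$. Let $\sL,\sR$ be the left and right multiplications by $E_{i,r}$.
For $j\ne i$, the Serre relation says that $E_{j,s}$ is killed by the product of the
$\sL-q_i^n\sR$ over $n=c_{ij},c_{ij}+2,\ldots,-c_{ij}$. At $q=\ve$, the numbers $q_i^n$ are
distinct $\ell$-th roots of unity, so this product divides $\sL^\ell-\sR^\ell$.
Finally, $[E_{i,r}^\ell,F_{i,s}]$ is the value of a symbol, by~\eqref{U3} and
Lemma~\ref{separation}(a). This symbol is divisible by $\hbar$, by~\eqref{image EF} and
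Lemma~\ref{separation}(b).

\emph{Relation~\eqref{P1}.} The first formula is immediate. The second follows
from~\eqref{ad h} and Lemma~\ref{wheel}, as $\sfp_{\ell n}^\circ=\ell z^n$.

\emph{Relation~\eqref{P2} for $i=j$.} The difference $\Theta_{r,s}$ of the two sides is symmetric
in $r,s$. It vanishes for $r=s$, since $E_{i,r+1}E_{i,r}=q_i^2E_{i,r}E_{i,r+1}$.
Applying $\{\bH_{i,n},\cdot\}$ to $\Theta_{r,r}=0$ gives $\Theta_{r+n,r}=0$.

\emph{Relation~\eqref{P2} for $i\ne j$.} We may assume that $\beta=\beta_{ij}\ne0$.
Let $x,y$ be the generators of the positive part of the rank two quantum group attached to $i,j$.
Take Lusztig's PBW basis~\cite{l} in which $y^{(\ell)}x^{(\ell)}$ is a basis element and the root
vector of weight $\alpha_i+\alpha_j$ is a unit multiple of $[x,y]_{q^\beta}$. All root vectors
are polynomials in $x,y$ over $\CA$. The expansion of $x^{(\ell)}y^{(\ell)}$ in this basis has
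coefficients in $\BZ[q^{\pm1}]$, and the coefficient of $y^{(\ell)}x^{(\ell)}$ is $q^{\beta\ell^2}$.
For weight reasons, the only other basis element that contains a divided power of order at least
$\ell$ is the $\ell$-th divided power of the root vector of weight $\alpha_i+\alpha_j$.
Multiply the expansion by $[\ell]_{q_i}!\,[\ell]_{q_j}!$, which is a unit times $\hbar^2$.
All the remaining terms become divisible by $\hbar^2$, and we get
\begin{equation*}
  \{x^\ell,y^\ell\}-\tfrac12\beta x^\ell y^\ell=c\,[x,y]_{q^\beta}^\ell,\qquad
  \{y^\ell,x^\ell\}-\tfrac12\beta x^\ell y^\ell=c\,[y,x]_{q^\beta}^\ell
\end{equation*}
for a constant $c\in\BC$. Here the second equality is the image of the first under the
anti-automorphism fixing $x$ and $y$. Substitute $(x,y)=(E_{i,r+1},E_{j,s})$ in the first and
$(x,y)=(E_{i,r},E_{j,s+1})$ in the second, and add. The right-hand sides cancel by~\eqref{U2},
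as $\ell$ is odd. This gives~\eqref{P2}.

\emph{Relation~\eqref{P3}.} We may assume that $i=j$, and we omit this index. Set $n=r+s$.
By~\eqref{U3} and Lemma~\ref{separation}(a), the element
$[E_r^\ell,F_s^\ell]-\hbar d_i\big((N\psi^+)_n-(N\psi^-)_n\big)$ of $\fU$ is the value of a symbol.
By Lemma~\ref{separation}(b) with $\hbar^2$, it suffices to check~\eqref{P3} after applying the
homomorphisms $\Psi_D$ for $\ssl_2$. There we have $\{\sD_a^\ell,W_a\}=d_i\sD_a^\ell W_a$ and
\begin{equation*}
  \sy_a=P(W_a)\prod_bW_b\prod_{b\ne a}(1-W_b/W_a)^{-1}\,\sD_a^{-\ell},\qquad
  \bar\sy_a=-\prod_{b\ne a}(1-W_b/W_a)^{-1}\,\sD_a^{\ell}.
\end{equation*}
For $a\ne b$, we find
\begin{equation*}
  \{\sy_a,\bar\sy_b\}=-d_i\Big(\frac{W_a}{W_b-W_a}+\frac{W_a}{W_a-W_b}\Big)\sy_a\bar\sy_b=0.
\end{equation*}
Write~\eqref{image psi} as $\bpsi(z)=g_a(z)W_a(1-W_a/z)^{-2}$, where $g_a(z)$ does not depend
on $W_a$. Then $\sy_a\bar\sy_a=-W_ag_a(W_a)$. Hence the image of $\{\bE_r,\bF_s\}$ equals
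\begin{equation*}
  d_i\sum_aW_a\frac{\partial}{\partial W_a}\Big(W_a^{n+1}g_a(W_a)\Big)=
  d_i\sum_a\underset{z=W_a}{\Res}\,z^{n-1}\bpsi(z)\,dz,
\end{equation*}
which is the image of $d_i(\bpsi^+_n-\bpsi^-_n)$.
\end{proof}

We let $Z_0$ be the smallest Poisson subalgebra of the center of $U_{\mu,\ve}$ that contains all
the elements $\bE_{i,r},\bF_{i,r},\bK_i^{\pm1},\bH_{i,n}$.


\section{Dimensions of modules}\label{sec dimension}

From now on, we fix a finite-dimensional representation $\tau\colon U_{\mu,\ve}\to\End V$,
$V\ne0$, on which $Z_0$ acts by a character $\chi$.

\subsection{The generic point of a leaf}
\

Let $\fp$ be the largest Poisson ideal of $Z_0$ contained in $\ker\chi$, and set $R=Z_0/\fp$.
Thus $R$ is the ring of functions on the closure of the leaf through $\chi$, cf.~\cite{bg}.
Parts (b,c) of the next lemma are standard.

\begin{Lem}\label{generic}
(a) The ring $R$ embeds in an algebraically closed field $\Bbbk$, and there is a
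$U_{\mu,\ve}\otimes\Bbbk$-module $\widetilde V$ with $\dim_\Bbbk\widetilde V=\dim V$
on which $Z_0$ acts through $Z_0\to R\subset\Bbbk$.

\noindent
(b) Let $K$ be the algebraic closure of $\Frac R$ in $\Bbbk$, with the unique extension of the
bracket. The Poisson center of $K$ is $\BC$.

\noindent
(c) The rank over $K$ of the matrix $(\{f,g\})_{f,g\in R}$ equals $2\sd(\chi)$.
\end{Lem}

\begin{proof}
(a) Choose the derivations $\partial_c$ for $c$ in a basis of $Z_0$. They give an action on
$U_{\mu,\ve}$ of a free associative algebra $\CT$, which we view as the enveloping algebra of a
free Lie algebra. By the PBW theorem, the dual algebra $\CT^*$ is a ring of formal power series,
and hence a domain. By the Leibniz rule, the map
\begin{equation*}
  U_{\mu,\ve}\longrightarrow\End V\otimes\CT^*,\qquad u\mapsto\big(\theta\mapsto\tau(\theta u)\big)
\end{equation*}
is an algebra homomorphism. It sends $f\in Z_0$ to the scalar $\theta\mapsto\chi(\theta f)$,
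which is zero exactly when $f\in\fp$. Let $\Bbbk$ be an algebraic closure of $\Frac\CT^*$.

(b) Let $f\in\Frac R$ be Poisson central. Then $J=\{g\in R\,|\,gf\in R\}$ is a nonzero Poisson
ideal, so $\chi(g)\ne0$ for some $g\in J$. With $c=\chi(gf)/\chi(g)$, the Poisson ideal $(f-c)J$
is contained in $\ker\chi$. Hence it is zero, and $f=c$. If $f\in K$ is Poisson central, apply
this to the coefficients of its minimal polynomial.

(c) By the Jacobi identity, the Pfaffians of the matrices $(\{f_k,f_l\})_{1\leq k,l\leq 2n}$ with
$f_k\in Z_0$ generate a Poisson ideal. So they all lie in $\ker\chi$ if and only if they all lie
in $\fp$.
\end{proof}

\subsection{Poles and residues}
\

We use the same letters for elements of $Z_0$ and their images in $K$, and we write
$\{\log f,\cdot\}$ for $f^{-1}\{f,\cdot\}$.

The operator $\ad h_{i,1}$ shifts $E_{i,r}$ to a nonzero multiple of $E_{i,r+1}$, and
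$\End\widetilde V$ is finite-dimensional. So there is a polynomial $\pi(z)$ over $\Bbbk$, with
$\pi(0)\ne0$, such that
\begin{equation}\label{support}
  E_i[\pi g]=0 \ \text{ on } \widetilde V\qquad\text{for all } i\in I,\ g\in\Bbbk[z^{\pm1}].
\end{equation}
Thus $r\mapsto E_{i,r}$ is an exponential polynomial with values in $\End\widetilde V$, and so is
its $\ell$-th power. The sequence $\bE_{i,r}$ lies in $K$, so it satisfies a linear recurrence
over $K$. Therefore
\begin{equation}\label{exp poly}
  \bE_{i,r}=\sum_{a\in S_i}y_a(r)W_a^r,
\end{equation}
where $S_i$ is a finite set, the $W_a\in K^\times\ (a\in S_i)$ are distinct, and
$0\ne y_a(r)\in K[r]$. We call the $W_a$ the \emph{poles} of $\bE_i$, and set $S=\bigsqcup_iS_i$.

\begin{Lem}\label{poles}
Each $y_a(r)=y_a$ is independent of $r$, and the $W_a\ (a\in S)$ are pairwise distinct.
For $a\in S_i$ and $b\in S_j$, we have
\begin{equation}\label{darboux}
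  \{W_a,W_b\}=0,\quad \{\log W_a,y_b\}=\delta_{ab}d_iy_a,\quad
  \{y_a,y_b\}=\frac{\beta_{ij}}{2}\,\frac{W_a+W_b}{W_a-W_b}\,y_ay_b\ \ (a\ne b).
\end{equation}
The same statements hold for the poles and coefficients of the $\bF_i$, with opposite signs
in~\eqref{darboux}.
\end{Lem}

\begin{proof}
We have $\{y_a(r)W_a^r,y_b(s)W_b^s\}=B(r,s)W_a^rW_b^s$, where $B$ is the polynomial
\begin{equation*}
  \{y_a(r),y_b(s)\}+r\,y_a(r)\{\log W_a,y_b(s)\}-s\,y_b(s)\{\log W_b,y_a(r)\}
  +rs\,y_a(r)y_b(s)\{\log W_a,\log W_b\}.
\end{equation*}
Comparing the terms of~\eqref{P2} that contain $W_a^rW_b^s$, we get
\begin{equation}\label{B equation}
  W_aB(r+1,s)-W_bB(r,s+1)=\tfrac12\beta_{ij}\big(W_ay_a(r+1)y_b(s)+W_by_a(r)y_b(s+1)\big).
\end{equation}

Let $a=b$. Let $yr^n$ be the leading term of $y_a(r)$, and set $\eta=\{\log W_a,y\}$. Then $B$
has total degree at most $2n+1$, and its part of this degree is $y\eta\,r^ns^n(r-s)$. Divide
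\eqref{B equation} by $W_a$ and take the terms of total degree $2n$:
\begin{equation*}
  y\eta\big(2r^ns^n-n\,r^{n-1}s^{n-1}(r-s)^2\big)=2d_iy^2r^ns^n.
\end{equation*}
This forces $\eta\ne0$, then $n=0$, and finally $\eta=d_iy$.

Let $a\ne b$, and suppose that $W_a=W_b$, so that $i\ne j$. By the previous paragraph,
$B=\{y_a,y_b\}+(d_jr-d_is)y_ay_b$. Then~\eqref{B equation} gives $d_i+d_j=\beta_{ij}$, which is
impossible since $\beta_{ij}\leq0$.

Hence $W_a\ne W_b$. The left-hand side of~\eqref{B equation} is now an injective operator on
polynomials $B$, and the right-hand side is constant. So $B$ is constant, and this
gives~\eqref{darboux}. The argument for $\bF_i$ is the same.
\end{proof}

The next result says that the generic point of the leaf has the shape
of~(\ref{image EF},~\ref{image psi}). We fix square roots $W_a^{1/2}\in K$.

\begin{Prop}\label{structure}
(a) The series $\bpsi_i^\pm(z)$ are the expansions of a rational function $\bpsi_i(z)$ of the
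form~\eqref{image psi}, where $P_i\in\BC[z^{-1}]$ has a nonzero constant term.

\noindent
(b) We have $\bF_{i,r}=\sum_{a\in S_i}\bar y_aW_a^r$, where
\begin{equation}\label{residue}
  y_a\bar y_a=-\big[(1-W_a/z)^2\bpsi_i(z)\big]_{z=W_a}.
\end{equation}

\noindent
(c) The elements $W_a,y_a\ (a\in S)$ form a transcendence basis of $K$ over $\BC$, and
$\sd(\chi)=|S|$.
\end{Prop}

\begin{proof}
By~\eqref{P3}, we have
$d_i(\bpsi^+_{i,n}-\bpsi^-_{i,n})=\{\bE_{i,n},\bF_{i,0}\}=\{\bE_{i,0},\bF_{i,n}\}$.
This is an exponential polynomial in $n$ whose bases are poles of both $\bE_i$ and $\bF_i$.
Hence $\bpsi^\pm_i(z)$ are the expansions of one function $\bpsi_i(z)\in K(z)$, and each pole of
$\bpsi_i$ in $K^\times$ is a common pole of $\bE_i$ and $\bF_i$.

Substituting~\eqref{exp poly} in~\eqref{P1}, we find for $a\in S_j$ that
\begin{equation*}
  \{\bpsi_i(z),W_a\}=0,\qquad
  \{\log\bpsi_i(z),y_a\}=\frac{\beta_{ij}}{2}\,\frac{z+W_a}{z-W_a}\,y_a.
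\end{equation*}
On the other hand,~\eqref{darboux} gives
\begin{equation*}
  \big\{\log\big(W_a^{-1/2}(1-W_a/z)\big),y_a\big\}=-\frac{d_j}{2}\,\frac{z+W_a}{z-W_a}\,y_a.
\end{equation*}
Define $P_i\in K(z)$ by equating $\bpsi_i(z)$ with~\eqref{image psi}. Since
$d_jc_{ji}=\beta_{ij}$, the function $P_i$ Poisson commutes with all the $W_a$ and $y_a$.
If a derivation of $K$ kills a rational function, it kills its zeros and poles.
As $\{W_a,y_a\}\ne0$, no $W_a$ is a zero or a pole of $P_i$. This has two consequences.
First, $P_i$ has no poles in $K^\times$, so it is a polynomial in $z^{-1}$ with a nonzero
constant term. Second, $\bpsi_i$ has a double pole at each $W_a$ with $a\in S_i$.

Thus every pole of $\bE_i$ is a pole of $\bF_i$. By the same argument for $\bF_i$, the converse
holds as well. So $\bF_{i,r}=\sum_{a\in S_i}\bar y_aW_a^r$, and
$\{\log W_a,\bar y_b\}=-\delta_{ab}d_i\bar y_a$ by Lemma~\ref{poles}. The above computation, with
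all signs reversed, shows that $P_i$ Poisson commutes with the $\bar y_a$. It also commutes with
the $\bK_j$ and $\bH_{j,n}$. Hence its coefficients are Poisson central in $K$, and they lie in
$\BC$ by Lemma~\ref{generic}(b). This proves (a).

The coefficient of $nW_a^n$ in $\{\bE_{i,n},\bF_{i,0}\}$ equals $-d_iy_a\bar y_a$. Its coefficient
in $\bpsi^+_{i,n}-\bpsi^-_{i,n}$ is the value of $(1-W_a/z)^2\bpsi_i(z)$ at $z=W_a$.
This proves (b).

By~\eqref{darboux}, the algebraic closure of $\BC(W_a,y_a)_{a\in S}$ in $K$ is closed under the
bracket. By (a,b), it contains the Poisson generators of $R$, so it equals $K$. The matrix of the
brackets of the $W_a,y_a$ is nondegenerate by~\eqref{darboux}. Hence these elements are
algebraically independent, and the bracket on $K$ has rank $2|S|$. Now apply Lemma~\ref{generic}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a,b)}\label{ssec proof ab}
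\

The polynomials $P_i$ are determined by $\fp$ up to signs. Define $D=\sum_x\lambda_x[x]$ by
letting $\alpha_i(\lambda_x)$ be the order of vanishing of $P_i$ at $x\in\BC^\times$.
The series $\bpsi^-_i(z)$ starts with $z^{-\mu_i}$. Comparing this with~\eqref{image psi}, we get
$\alpha_i(\lambda)=\mu_i+\sum_jc_{ji}|S_j|$. In other words,
$\lambda-\mu=\sum_j|S_j|\alpha_j^\vee$. So $\rho(\lambda-\mu)=|S|=\sd(\chi)$, which is part (a).

For part (b), it suffices to show that $\ell^{|S|}$ divides $\dim_\Bbbk\widetilde V$.
For $a\in S$, let $O_a\subset\Bbbk$ be the set of $\ell$-th roots of $W_a$. These sets are
disjoint by Lemma~\ref{poles}. We may assume that the polynomial $\pi$ of~\eqref{support}
vanishes on all of them. For a zero $w$ of $\pi$, let $1_w\in\Bbbk[z]$ represent the
corresponding primitive idempotent of $\Bbbk[z]/(\pi)$. For $a\in S_i$, consider the operator
\begin{equation*}
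  Y_a=\sum_{w\in O_a}E_i[1_w]\in\End\widetilde V.
\end{equation*}
By~\eqref{norm} and~\eqref{exp poly}, we have $Y_a^\ell=y_a$. Hence $Y_a$ is invertible.

Decompose $\widetilde V$ into joint generalized eigenspaces of the $h_{j,n}$ with $j\in I$ and
$n>0$. For $a\in S_i$ and $w\in O_a$, formula~\eqref{ad h} shows that $E_i[1_w]$ shifts the
joint eigenvalue by
\begin{equation*}
  \xi_w=\Big(\frac{\ve^{n\beta_{ij}}-\ve^{-n\beta_{ij}}}{n}\,w^n\Big)_{j\in I,\,n>0}.
\end{equation*}
Let $\Gamma$ be the abelian group generated by all these $\xi_w$. Suppose that
$\sum_wm_w\xi_w=0$ with $m_w\in\BZ$. After multiplication by $n$, the part of this sum indexed by
$O_a$ is a combination of exponentials with bases in $O_a$. So it vanishes for each $a$
separately. Taking $j=i$, we get $\sum_{w\in O_a}m_ww^n=0$ for $0<n<\ell$. Hence $m_w$ is
constant on $O_a$, and $\sum_{w\in O_a}m_w\equiv0\pmod\ell$.

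Therefore there is a homomorphism $\Gamma\to(\BZ/\ell\BZ)^S$ that sends $\xi_w$ to the $a$-th
basis vector for all $w\in O_a$. Choosing a base point in each $\Gamma$-coset of eigenvalues, we
obtain a $(\BZ/\ell\BZ)^S$-grading of $\widetilde V$. The invertible operator $Y_a$ is homogeneous,
and its degree is the $a$-th basis vector. So all the $\ell^{|S|}$ graded components have the same
dimension, which proves part (b). \qed

\begin{Cor}
Let $\mu=0$, and let $h^\vee$ be the dual Coxeter number of $\fg$. If some $\bE_{i,r}$ or
$\bF_{i,r}$ acts nontrivially on a finite-dimensional simple module, then $\ell^{h^\vee-1}$
divides its dimension.
\end{Cor}

\begin{proof}
In this case $S\ne\emptyset$, so $\lambda$ is a nonzero dominant element of the coroot lattice.
Hence $\lambda\geq\theta^\vee$, where $\theta$ is the highest root, and
$\rho(\lambda)\geq h^\vee-1$.
\end{proof}

For $\fg=\ssl_n$, the bound $\ell^{n-1}$ is the dimension of the minimal cyclic modules
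of~\cite{djmm}. For $\fg=E_8$, it is $\ell^{29}$.


\section{Modules of minimal dimension}\label{sec small}

We keep the notation of Section~\ref{sec dimension}.

\subsection{A dense open subset of the leaf}
\

\begin{Prop}\label{open set}
For any $\mu$, there is a nonzero $f\in R$ with the following property. Every character $\chi'$
of $R$ with $\chi'(f)\ne0$ is the central character of a $U_{\mu,\ve}$-module of dimension
$\ell^{|S|}$.
\end{Prop}

\begin{proof}
Let $R'\subset K$ be the subalgebra generated by $W_a^{\pm1/2}$, $y_a^{\pm1}$, $(W_a-W_b)^{-1}$,
and $P_i(W_a)^{-1}$ for $a\in S_i$. It is closed under the bracket by~\eqref{darboux}, so it
contains $R$ by Proposition~\ref{structure}. As $R'$ is finitely generated, there is a nonzero
$f\in R$ such that every $\chi'$ with $\chi'(f)\ne0$ extends to $R'$, see
\cite[Proposition 5.23]{am}.

Choose $p_i\in\BC[z^{-1}]$ with $Np_i=P_i$, and consider the homomorphism $\Psi_D$ of
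Theorem~\ref{gklo} for these $p_i$ and the set $S$. In $K$, the product of the leading
coefficients of the two expansions of~\eqref{image psi} is $\bK_i\bK_i^{-1}=1$. Hence
$\kappa_i^\ell\equiv1 \bmod\hbar$. As $\ell$ is odd, $\kappa_i^{-1}$ has a square root in $\CA$
whose $\ell$-th power is $1$ modulo $\hbar$. Multiplying $p_i$ by it, we achieve $\kappa_i=1$
without changing $P_i$. We obtain a homomorphism $U_{\mu,\ve}\to\CalD/\hbar\CalD$, which restricts
to a Poisson homomorphism $Z_0\to\CZ$.

Let $\CZ'$ be the localization of $\CZ$ at the $P_i(W_a)$, $a\in S_i$. By
Proposition~\ref{structure}(c) and the form of $\sy_a$, there is an algebra isomorphism
$R'\simeq\CZ'$ that matches the elements $W_a^{1/2}$ and sends $y_a$ to $\sy_a$.
The formulas~\eqref{darboux} and~\eqref{residue} were derived from the relations of
Proposition~\ref{poisson}, which hold in $\CZ'$. So they hold for $W_a,\sy_a,\bar\sy_a$.
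Hence this isomorphism is Poisson and sends $\bar y_a$ to $\bar\sy_a$. By~\eqref{image EF}
and~\eqref{image psi}, the composition $Z_0\to R'\simeq\CZ'$ agrees with $\Psi_D$ on the Poisson
generators of $Z_0$, and therefore on all of $Z_0$.

It remains to note that each character of $\CZ$ is realized on a $\CalD/\hbar\CalD$-module of
dimension $\ell^{|S|}$. This module is the tensor product over $a\in S$ of $\ell$-dimensional
spaces on which $w_a^{1/2}$ is diagonal and $\sD_a$ is a weighted cyclic shift. The operators
$w_a-\ve^nw_b$ are invertible on it, since $W_a\ne W_b$.
\end{proof}

\begin{Rem}
Every $\Lambda^+$-valued divisor on $\BC^\times$ for which $\lambda-\mu$ is a sum of simple
coroots arises in Theorem~\ref{main}(a). Indeed, choose $p_i$ such that the $P_i$ have the
prescribed zeros and $\kappa_i=1$, and take the above module at any point of $\CZ'$.
The differentials of the $\bE_{i,r}$ span the cotangent space at this point, and the bracket is
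nondegenerate. So $\fp$ is the kernel of $Z_0\to\CZ'$.
\end{Rem}

\subsection{Hamiltonian flows}
\

From now on, $\mu=0$. Let $x$ be one of $E_{i,r},F_{i,r},k_i$, and let $c=x^\ell\in Z_0$.
We define $\partial_c$ using the lift $x^\ell\in\fU$. The following is a form of the quantum
coadjoint action of~\cite{dk,bk}.

\begin{Lem}\label{flow}
Let $\tau'$ be a finite-dimensional representation of $U_{0,\ve}$ with central character $\chi'$.
Then $\tau'_t(u)=\sum_{m\geq0}\frac{t^m}{m!}\tau'(\partial_c^mu)$ converges for all $t\in\BC$
and $u\in U_{0,\ve}$. It defines a representation whose central character $\chi'_t$ depends only
on $\chi'$, and $(\tau'_t)_s=\tau'_{t+s}$.
\end{Lem}

\begin{proof}
Let $\sL,\sR$ be the left and right multiplications by $x$ on $U_0$. Call $u\in U_0$
\emph{finite} if it is killed by a product of operators $\sL-q^n\sR$ with $n\in\BZ$.
Finite elements form a subalgebra, as follows by induction from
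\begin{equation*}
  (\sL-q^{n+n'}\sR)(uu')=\big((\sL-q^n\sR)u\big)u'+q^nu\big((\sL-q^{n'}\sR)u'\big).
\end{equation*}
We claim that all elements are finite. This is clear for $x=k_i$. Using~\eqref{anti} and the
automorphism $E_{i,s}\mapsto E_{i,s+1}$, $F_{i,s}\mapsto F_{i,s-1}$, we reduce the other cases to
$x=E_{i,0}$. By the Drinfeld--Beck isomorphism~\cite{b}, $U_0$ is generated by the Chevalley
generators $e_j,f_j,k_j^{\pm1}$ of the affine diagram, and $x$ is a multiple of $e_i$.
These generators are finite by the Chevalley--Serre relations, so the claim follows.

The operator $\sL-q^n\sR$ divides $\sL^\ell-q^{n\ell}\sR^\ell$. After division by $\hbar$, the
latter preserves $\fU$ and reduces to $\partial_c-\frac{n}{2\ell}c$. As $\fU$ is torsion-free,
each $u\in U_{0,\ve}$ is killed by a product of operators $\partial_c-\frac{n}{2\ell}c$.
Since $\partial_cc=0$ and $c$ acts by a scalar, the sequence $\tau'(\partial_c^mu)$ satisfies a
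linear recurrence with constant coefficients. This gives the convergence. The other statements
follow from the Leibniz rule, the inclusion $\partial_cZ_0\subset Z_0$, and Taylor's formula.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(c)}
\

By~\eqref{P3}, the Poisson algebra $Z_0$ is now generated by the elements
$\bE_{i,r},\bF_{i,r},\bK_i^{\pm1}$. Hence an ideal of $Z_0$ is Poisson as soon as it is stable
under the derivations $\partial_c$ of Lemma~\ref{flow}. Let $\tilde f\in Z_0$ be a lift of the
element $f$ of Proposition~\ref{open set}. As $\tilde f\notin\fp$, there are such derivations with
\begin{equation*}
  \chi\big(\partial_{c_1}\partial_{c_2}\cdots\partial_{c_n}\tilde f\big)\ne0.
\end{equation*}
Apply the flow of $c_1$ to $V$. The entire function
$t\mapsto\chi_t(\partial_{c_2}\cdots\partial_{c_n}\tilde f)$ has a nonzero derivative at $t=0$,
so it is nonzero at some $t_1$. Continue with the flows of $c_2,\ldots,c_n$. We arrive at a
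character $\chi'$ with $\chi'(\tilde f)\ne0$. It vanishes on $\fp$, since $\fp$ is a Poisson ideal.

By Proposition~\ref{open set}, $\chi'$ is the central character of a module of dimension
$\ell^{|S|}=\ell^{\sd(\chi)}$. Apply to this module the flows of $c_n,\ldots,c_1$ for the times
$-t_n,\ldots,-t_1$. The result is a module of the same dimension with central character $\chi$.
It is simple by Theorem~\ref{main}(b). \qed


\end{document}
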